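\documentclass{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Kc}{\mathcal{K}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Fluctuations of a Flock: The Center of Mass of Jumping Particles with an Attractive Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of Bal\'azs, R\'acz and T\'oth, $n$ particles jump forward on the line, each at a rate that decreases with its lead over the center of mass. We determine how the center of mass fluctuates, for piecewise smooth Lipschitz rates lying between two positive constants, and for jump lengths with a density and a finite third moment. The answer depends on the fourth moment. If it is finite, the variance at time $t$ is asymptotic to $\sigma^2t/n$ and the limit is Brownian, however $n$ and $t$ tend to infinity. If it is infinite, this scaling fails. For tails of index $p\in(3,4)$ the variance has order $(t/n)\min(n,t)^{4-p}$, and the limit law is Gaussian for $1\ll t\ll n^{1/(p-1)}$ but $p/2$-stable for $n^{1/(p-1)}\ll t\ll n^{p-1}$.
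\end{abstract}

\section{Introduction}

A large group whose members keep together moves almost like a single body. A fluid limit gives the shape and the speed of the group. It does not say how far the group strays from its predicted position, and since nothing pulls the group back, small random errors add up over time. In this paper we describe these errors for the model of Bal\'azs, R\'acz and T\'oth \cite{BRT}. There, $n$ particles make forward jumps of i.i.d.\ lengths, and the jump rate of a particle is a non-increasing function of its position relative to the center of mass $m_n(t)$. If the particles are animals or the prices of competing sellers, then $m_n(t)$ is the position of the herd or the price index.

The paper \cite{BRT} proves a fluid limit for bounded rates and finds the traveling waves for exponential jump lengths. The first two of its open questions ask how $\Var m_n(t)$ scales with $n$ and $t$, and what the limit law of $m_n(t)$ is. Simulations reported there suggest a variance of order $tn^{-\alpha}$, with $\alpha$ undetermined. Banerjee, Budhiraja and Imon \cite{BBI} later extended the fluid limit to unbounded rates and constructed the stationary distribution of the centered system. For exponential rates and exponential jumps they also proved its convergence to the traveling wave. Related systems with rank-dependent rates are studied by Greenberg, Shenker and Stolyar \cite{GSS} and Stolyar \cite{St1,St2}, and a system with two types by Banerjee and Nguyen \cite{BN}. These are first order results, and we know of no earlier answer to the two questions on fluctuations.

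For mean field diffusions with a stable equilibrium, central limit theorems that are uniform in time are available; see Bernou and Duerinckx \cite{BD} and Bourguin and Spiliopoulos \cite{BS}. There the errors do not accumulate. The results closest in spirit to ours are those of Bertini, Giacomin and Poquet \cite{BGP} and Lu\c con and Poquet \cite{LP}, who show that the phase of a synchronized system of diffusions performs a Brownian motion on times proportional to $n$.

We address the following points, under the assumptions of Section \ref{sec:model}.
\begin{itemize}
\item We bound $\Var m_n(t)$ from both sides for all $n\ge2$ and $t\ge1$. For fixed $t$ the exponent is always $\alpha=1$. For $t\ge n$ it depends on the tail of the jump length, and every $\alpha\in(0,1]$ occurs within the third moment assumption of \cite{BRT}.
\item The order $t/n$ holds uniformly if and only if the jump length has a finite fourth moment. In that case we identify the diffusion constant and prove a Brownian limit, with no relation imposed between $n$ and $t$.
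\item For heavier tails we find a Gaussian and a stable regime. A particle that jumps a long distance $z$ shifts the center of mass by $z/n$. It also makes all the other particles hurry until they catch up, which takes a time of order $z$. Its total effect is therefore of order $z^2/n$. The resulting dichotomy resembles the one that Mikosch, Resnick, Rootz\'en and Stegeman \cite{MRRS} found for network traffic.
\end{itemize}

The proofs rest on one observation. An extra jump of one particle never decreases the expected future center of mass, and these non-negative effects, weighted by the jump rates, add up to a speed. Their sum is therefore bounded, for every configuration and every time horizon. This replaces the linearization around the fluid limit. It also remains valid in rare configurations far from the traveling wave, which cannot be ignored when $t$ is arbitrarily large compared to $n$.

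Section \ref{sec:model} describes the model, and Section \ref{sec:results} states the results and what remains open. In Section \ref{sec:influence} we bound the effect of a single jump. Section \ref{sec:mf} collects the facts about the mean field dynamics that we need as tools. Section \ref{sec:fluct} finds the exact effect of a jump for large $n$ and proves the theorems.

\section{The model}\label{sec:model}

Let $n\ge2$. For a configuration $x\in\R^n$ write
\[
m(x)=\frac1n\sum_ix_i,\qquad y_i=x_i-m(x),\qquad \nu(x)=\frac1n\sum_i\delta_{y_i},\qquad \av f=\av f(x)=\frac1n\sum_if(y_i).
\]
Particle $i$ jumps forward at rate $w(y_i)$, by an independent copy of a random length $Z$. We call the resulting Markov process $(X_s)_{s\ge0}$ the \emph{flock}, and put $m_n(s)=m(X_s)$. With $e_i$ the coordinate vectors, its generator is
\[
LF(x)=\sum_iw(y_i)D_iF(x),\qquad D_iF=\E\nabla_i^ZF,\qquad \nabla_i^zF(x)=F(x+ze_i)-F(x).
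\]
We write $\Gamma(F,G)=L(FG)-FLG-GLF$. The following assumptions hold throughout.

\medskip
\textbf{Assumption 1.} The function $w$ is non-increasing, Lipschitz, and continuously differentiable outside a finite set, on which we put $w'=0$. Moreover $0<b:=\inf w<a:=\sup w<\infty$.

\textbf{Assumption 2.} The length $Z>0$ has a density $\varphi$, with $\E Z=1$ and $\E Z^3<\infty$.

\textbf{Assumption 3.} Unless another starting point is specified, $X_0$ is deterministic and $\sup_n\av{y^4}(X_0)<\infty$.
\medskip

The letters $C$ and $\kappa$ denote large and small positive constants. They may change from line to line, but never depend on $n$ or on time. We write $\av{f,\rho}=\int f\,d\rho$, and $d_1$ is the $1$-Wasserstein metric. Since the rates are bounded and $\E Z^3<\infty$, Dynkin's formula applies to all functions of at most cubic growth.

We often use the \emph{clock construction}. Each particle has a Poisson clock of rate $a$ on the whole time axis. Every ring carries a mark, uniform on $[0,a]$, and a copy of $Z$. The particle jumps by this length if the mark does not exceed its current rate. For a set of times $\mathcal I$, let $N^\lambda(\mathcal I)$ be the total length carried by the rings in $\mathcal I$ with mark at most $\lambda$.

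By a theorem of Kiefer and Wolfowitz \cite{KW}, a random walk with negative mean has a square integrable supremum if the positive part of its step has a finite third moment. Sampling at the jump times gives the same for compound Poisson processes with drift.

\section{Results}\label{sec:results}

Our first result is not asymptotic.

\begin{theorem}\label{thm:var}
For all $n\ge2$ and $t\ge1$,
\[
\frac1C\,\frac tn\Bigl(1+\E\bigl[Z^4;\,Z\le (n\wedge t)/C\bigr]\Bigr)\ \le\ \Var m_n(t)\ \le\ C\,\frac tn\,\E\bigl[Z^2(Z\wedge n\wedge t)^2\bigr].
\]
Moreover, there are speeds $c_n$ such that $|\E m_n(t)-m_n(0)-c_nt|\le C$.
\end{theorem}

Thus $\Var m_n(t)\asymp1/n$ for fixed $t$, and $\Var m_n(t)\asymp t/n$ uniformly if and only if $\E Z^4<\infty$. If
\begin{equation}\label{eq:tail}
\p(Z>z)\sim\vartheta z^{-p}\quad\text{as }z\to\infty,\qquad \vartheta>0,\quad 3<p<4,
\end{equation}
then the two bounds also match, and $\Var m_n(t)\asymp(t/n)(n\wedge t)^{4-p}$. For $t\ge n$ this is $tn^{-\alpha}$ with $\alpha=p-3$.

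The constants in the limit theorems are expressed through one particle in the traveling wave.

\begin{proposition}\label{prop:const}
The speeds $c_n$ converge to some $c\in(b,a)$. Let $(Y_s)$ move to the left at speed $c$ and jump to the right at rate $w(Y_s)$, by copies of $Z$. This process has a unique stationary law $\rho$, which is centered, has no atoms, and has finite variance. The integral
\[
h(y,z):=\int_0^\infty h_s(y,z)\,ds,\qquad h_s(y,z):=\E_{y+z}Y_s-\E_yY_s\qquad(z>0),
\]
converges absolutely, is continuous in $y$, and satisfies $|h(y,z)|\le C(1+z)(1+z+|y|)$. If $Y\sim\rho$ is independent of $Z$, then $\E[w(Y)h(Y,Z)]>0$.
\end{proposition}

Define
\begin{equation}\label{eq:sigma}
A_*:=\frac{c}{\E[w(Y)h(Y,Z)]},\qquad \sigma^2:=A_*^2\,\E\bigl[w(Y)h(Y,Z)^2\bigr].
\end{equation}

\begin{theorem}\label{thm:clt}
Let $n\to\infty$ and $t\to\infty$ in an arbitrary way. If $\E Z^4<\infty$, then $\frac nt\Var m_n(t)\to\sigma^2\in(0,\infty)$, and the finite-dimensional distributions of
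\[
\sqrt{n/t}\,\bigl(m_n(rt)-\E m_n(rt)\bigr),\qquad 0\le r\le1,
\]
converge to those of a Brownian motion with variance $\sigma^2$. If $\E Z^4=\infty$, then $\frac nt\Var m_n(t)\to\infty$.
\end{theorem}

For exponential jump lengths, \cite[Theorem 3.1]{BRT} gives the density $\rho(y)\propto\exp\int_0^y(w(r)/c-1)\,dr$, with $c$ determined by centering. The diffusion constant is then explicit too.

\begin{corollary}\label{cor:exp}
Let $Z$ be exponential, and put $g(y)=\rho(y)^{-1}\int_y^\infty r\rho(r)\,dr$. Then
\[
\sigma^2=c^2\,\frac{\av{(c+w)g^2,\rho}}{\av{wg,\rho}^2}.
\]
\end{corollary}

\begin{theorem}\label{thm:heavy}
Assume \eqref{eq:tail}, and let $n,t\to\infty$.
\begin{enumerate}
\item[(i)] If $t\ll n^{1/(p-1)}$, then $\sqrt{n/t^{5-p}}\,(m_n(t)-\E m_n(t))$ converges in law to a centered normal variable with variance
\[
\frac{(p+2)\,c\,\vartheta\,A_*^2\,(c-b)^{2-p}}{(p-1)(p-2)(4-p)(5-p)}.
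\]
\item[(ii)] If $n^{1/(p-1)}\ll t\ll n^{p-1}$, then
\[
\frac{n}{(c\vartheta nt)^{2/p}}\bigl(m_n(t)-\E m_n(t)\bigr)\ \Rightarrow\ \frac{A_*}{2(c-b)}\,\mathcal S,
\]
where $\mathcal S$ is the centered $p/2$-stable variable with $\log\E e^{\mathrm i\omega\mathcal S}=\int_0^\infty(e^{\mathrm i\omega z^2}-1-\mathrm i\omega z^2)\,pz^{-p-1}dz$.
\end{enumerate}
\end{theorem}

The proofs write $m_n(t)-\E m_n(t)$ as the compensated sum of the effects of all jumps up to time $t$. They require three things:
\begin{itemize}
\item a bound on the effect of one jump, valid in every configuration;
\item a proof that the flock is close to the traveling wave most of the time;
\item the asymptotics of the effect near the wave, for jumps of bounded length and for long jumps.
\end{itemize}

\subsection{Open questions}

\begin{itemize}
\item Under \eqref{eq:tail}, for $t$ of order $n^{p-1}$ or larger, we obtain the order of the variance but not the limit law. We expect it to be Gaussian again when $t\gg n^{p-1}$.
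\item Assumption 1 covers the piecewise linear example of \cite{BRT}. It excludes their step function, $\operatorname{arccot}y$ and $e^{-\beta y}$. Does \eqref{eq:sigma} give the diffusion constant for these rates when the jumps have light tails?
\item Does Theorem \ref{thm:clt} hold in the Skorohod topology, and what is the leading term of $c_n-c$?
\end{itemize}

\section{The influence of one jump}\label{sec:influence}

Let $u_\tau(x)=\E_xm(X_\tau)$. The \emph{influence} of a jump of particle $i$ by $z$ is
\[
I_\tau(x,i,z):=n\,\nabla_i^zu_\tau(x).
\]
Let $\tilde N_i$ be the compensated jump measure of particle $i$. Since $u_{t-s}(X_s)$ is a martingale,
\begin{equation}\label{eq:doob}
m_n(t)-\E m_n(t)=\frac1n\sum_i\int_0^t\!\!\int I_{t-s}(X_{s-},i,z)\,\tilde N_i(ds,dz),\qquad
\Var m_n(t)=\frac tn\,\Eb\bigl[w(y_i)I_{t-s}(X_s,i,Z)^2\bigr].
\end{equation}
Here and below, $\Eb$ averages over the flock and over three further independent variables: $s$ uniform on $[0,t]$, $i$ uniform on $\{1,\dots,n\}$, and $Z$. Under $\Eb$, functions of the configuration are evaluated at $X_s$.

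\subsection{Positivity and a sum rule}

\begin{lemma}\label{lem:sum}
We have $D_iu_\tau\ge0$ and
\begin{equation}\label{eq:sum}
\sum_iw(y_i)D_iu_\tau(x)=\partial_\tau u_\tau(x)=\E_x\av w(X_\tau)=:v_\tau(x)\in[b,a].
\end{equation}
Moreover $|\partial_\tau v_\tau|\le C$.
\end{lemma}

\begin{proof}
The identities are Kolmogorov's equations, because $Lm=\av w$. The last claim holds because $L\av w$ is bounded.

For positivity we use the \emph{site construction}. Draw the successive jump lengths $Z_1^j,Z_2^j,\dots$ of each particle in advance, so that particle $j$ visits the sites $x_j+Z_1^j+\dots+Z_l^j$ in order. Clocks and marks only decide when it moves on. Run two flocks with the same sites, clocks and marks, but start particle $i$ of the second flock one site ahead. Suppose that no particle of the second flock is behind its counterpart. Then the second center of mass is at least the first. So a particle occupying the same site in both flocks has at least as large a rate in the second, and the order is preserved. The second flock is a flock started from $x+Z_1^ie_i$, which gives $D_iu_\tau(x)\ge0$.
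\end{proof}

Given a predictable process $\eta$, a \emph{flock with offset $\eta$} is defined like the flock, with the rates $w(y_j-\eta_s)$ in place of $w(y_j)$. Put
\[
A_\tau(x,\eta):=\sum_j\frac{w(y_j-\eta)-w(y_j)}{\eta}D_ju_\tau(x),\qquad A_\tau(x,0):=-\sum_jw'(y_j)D_ju_\tau(x).
\]
Lemma \ref{lem:sum} and Dynkin's formula for $u_{\tau-s}(X_s)$ give, for a flock with offset started from $x$ and for $T\le\tau$,
\begin{equation}\label{eq:response}
\E u_{\tau-T}(X_T)=u_\tau(x)+\E\int_0^T\eta_sA_{\tau-s}(X_s,\eta_s)\,ds,\qquad 0\le A_\tau\le \frac ab\operatorname{Lip}(w).
\end{equation}

\subsection{Moments}

Fix a horizon $t\ge1$, and let $\Lambda=K_*(n\wedge t)$, with a constant $K_*\ge1$ chosen below. Write $\hat y=|y|\wedge\Lambda$ for any real $y$, and define the following functions of the configuration:
\[
P=\av{|y|\hat y},\qquad q=P\wedge\Lambda,\qquad V=\min\bigl(\av{y^+\wedge\Lambda},\av{y^-\wedge\Lambda}\bigr),\qquad \zeta=\frac{P}{2+2\av{|y|}}.
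\]
Since $\av{y^+}=\av{y^-}$, we have $\av{|y|}\le2V+2P/\Lambda$. Also $\av{\hat y}\le\sqrt P$, so $\av{|y|}\le\sqrt P+P/\Lambda$. These two bounds give
\begin{equation}\label{eq:elem}
q(1+\av{|y|})\le3P(1+V),\qquad\text{and}\qquad \zeta\ge\sqrt q/6\ \text{ if }q\ge1.
\end{equation}

In this subsection we allow an offset with $|\eta|\le1$. The operators $L$ and $\Gamma$ refer to the current rates, and $w$ inside $\av\cdot$ means $w(y-\eta)$. Let $\bar w=\av w$ and $\Delta=\av{|w-\bar w|}$. Then
\begin{equation}\label{eq:gap}
b+\Delta/2\le\bar w\le a-\Delta/2.
\end{equation}
A jump of length $z$ moves the relative position of the jumper by $(1-1/n)z$, and all the others by $-z/n$. Let $f$ be convex and continuously differentiable. The remainder $R_f(y,z)=f(y+z)-f(y)-zf'(y)$ satisfies $0\le R_f(y,\lambda z)\le\lambda R_f(y,z)$ for $\lambda\in[0,1]$. Therefore
\begin{equation}\label{eq:convex}
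b\,\av{\E R_f(y,Z/2)}\ \le\ L\av f-\av{f'(w-\bar w)}\ \le\ a\,\av{\E[f(y+Z)+f(y-Z)-2f(y)]}.
\end{equation}
Moreover $\av{f'(w-\bar w)}\le0$, since $f'$ increases and $w$ decreases.

By \eqref{eq:gap}, a distant particle returns to the flock at a speed of about $\Delta/2$ or more. But $\Delta$ can vanish. The next lemma provides a function that decreases whenever $\Delta$ is small.

\begin{lemma}\label{lem:Q}
There is $\kappa_0>0$ with the following property. For every $K\ge1$ there are constants $K_*,C_K$ and, for all $n$ and $t$, a function $Q$ such that
\[
1+P/4\le Q\le P+C_K,\qquad|\nabla_i^zQ|\le C_K|z|,\qquad\Gamma(Q,Q)\le C_K\sqrt Q,
\]
\[
LQ\le-K-\kappa_0V+C_K\Delta+\one[t<n]\,Q/t.
\]
\end{lemma}

\begin{proof}
Let $\psi(y)=\int_0^{|y|}(r\wedge\Lambda)\,dr$, so that $|y|\hat y/2\le\psi\le|y|\hat y$. Choose $R\ge1$ with $4\kappa_0:=w(1-R)-w(R-1)>0$, and choose $y_*$ with $w(y_*-\eta)=\bar w$. Then
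\[
-\av{\psi'(w-\bar w)}=\av{|\psi'(y)-\psi'(y_*)|\,|w-\bar w|}.
\]
Either $\bar w-w(R-\eta)\ge2\kappa_0$ or $w(-R-\eta)-\bar w\ge2\kappa_0$. In the first case $y_*\le R$, and the particles with $y\ge R$ contribute at least $2\kappa_0(V-R)$. The second case is symmetric. Hence \eqref{eq:convex} gives $L\av\psi\le C_0-2\kappa_0V$, with $C_0$ independent of $K_*$.

Let $H=(K+C_0)/\kappa_0$ and $\chi(y)=\sqrt{1+y^2}$. If $\av{|y|}\le4H$, then at least half of the particles have $|y|\le8H$. So \eqref{eq:convex} gives $L\av\chi\ge-\Delta+\kappa_H\one[\av{|y|}\le4H]$ for some $\kappa_H>0$. Put
\[
K'=(K+C_0)/\kappa_H,\qquad K_*=\max(1,H,4\kappa_0,4K'),\qquad Q=\av\psi-K'\av\chi+1+K'+4K'^2.
\]
The bounds on $Q$ follow from $\Lambda\ge4K'$. For $z>0$ we have
\[
|\nabla_i^{\pm z}Q|\le2z(\Lambda+K')/n,\qquad \sum_i|\nabla_i^zQ|\le2z(\av{\hat y}+z+K').
\]
Multiplying these two estimates bounds $\Gamma(Q,Q)$. Finally,
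\[
LQ\le-K-\kappa_0V+K'\Delta+(K+C_0)\one[V<H,\ \av{|y|}>4H].
\]
On the last event, consider the side of the origin that attains the minimum in $V$. The particles beyond $\Lambda$ on that side contribute more than $H$ to $\av{|y|}$. Thus $P\ge\Lambda H$ and $\Lambda/n\le V<H\le K_*$. This forces $t<n$, and then $Q/t\ge K_*H/4\ge K+C_0$.
\end{proof}

Call a non-decreasing function $k$ on $[0,\infty)$ \emph{admissible} if $k=1$ on $[0,1]$ and $k(2r)\le4k(r)$ for all $r$. The next proof fixes $K$, and hence $K_*$ and $\theta:=1/(2C_K)$, for the rest of the paper.

\begin{lemma}\label{lem:mom}
Consider flocks with offset $|\eta|\le1$.
\begin{enumerate}
\item[(i)] If $\av{y^2}(X_0)\le M$ and $T\le t$, then $\int_0^T\E[P(1+V)](X_s)\,ds\le CT+C\Lambda M(1+M)$.
\item[(ii)] Let $X_0$ satisfy Assumption 3, let $k$ be admissible, and put $\mm=\E[Z^2\hat Zk(\hat Z)]$. Then, with $C$ independent of $k$ and with $0/0=0$,
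\[
\Eb\bigl[\hat y_i^2k(\hat y_i)+q^2k(\zeta)/\zeta\bigr]\le C\mm,\qquad \p\Bigl(\sup_{s\le t}\zeta(X_s)>r\Bigr)\le\frac{Ct\,\mm}{r^2k(r)}.
\]
\item[(iii)] Fix $M$, and let $s$ be uniform on $[0,t]$. The laws of $\av{y^2}(X_s)$ form a tight family as $n$, $t$, $\eta$ and $X_0$ vary subject to $\av{y^2}(X_0)\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat k(y)=k(\hat y)$, $g(y)=\int_0^{\hat y}k$, $f(y)=\int_0^{|y|}g$ and $F(y)=\int_0^{|y|}f$. The functions $f$ and $F$ are convex. With absolute constants,
\[
g\asymp\hat y\hat k,\qquad f\asymp|y|\hat y\hat k,\qquad F\asymp y^2\hat y\hat k.
\]
Both $g$ and $\hat k$ are subadditive up to an absolute factor, and both are at most $\eps f+C_\eps$ for every $\eps>0$. Note also that $\mm\ge\E[Z^2(Z\wedge1)]>0$. Put $S=\av f$, $U=\av F$ and $W=U+\theta SQ$. We estimate the terms of $LW$ in turn.

By \eqref{eq:gap}, $F'(y)(w(y-\eta)-\bar w)\le(\eps-\Delta/2)f(y)+C_\eps$. Also $F(y+z)+F(y-z)-2F(y)\le z^2g(|y|+z)$. So \eqref{eq:convex} gives
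\[
LU\le(\theta-\Delta/2)S+C\mm.
\]

Since $f''=\hat k\,\one[|y|<\Lambda]$, we have $f(y+z)+f(y-z)-2f(y)\le8z\hat z(\hat k(y)+\hat k(z))$. Hence
\[
LS\le 8a\,\E Z^2\av{\hat k}+8a\,\E[Z\hat Z\hat k(Z)].
\]
Chebyshev's sum inequality gives $P\av{\hat k}\le\av{|y|\hat y\hat k}$. Distinguishing $z\le|y|$ from $z>|y|$ gives
\[
|y|\hat y\cdot z\hat z\hat k(z)\le|y|\hat y\hat k(y)\,z^2+\hat y\,z^2\hat z\hat k(z).
\]
Therefore $P\,(LS)^+\le C_1S+C\mm\av{\hat y}$, where $C_1$ depends only on $a$ and $\E Z^2$. We now fix $K=C_1+4$. Since $Q\le P+C_K$,
\[
Q\,LS\le(C_1+1)S+C\mm(1+\av{\hat y}).
\]

Next, $\sum_i|\nabla_i^zS|\le2z\av{g(|y|+z)}$ and $|\nabla_i^zQ|\le C_Kz$, so $\Gamma(S,Q)\le S+C\mm$. We add these bounds to the bound on $S\,LQ$ from Lemma \ref{lem:Q}. The terms containing $\Delta$ cancel, and
\begin{equation}\label{eq:LW}
LW\le-\theta S(1+\kappa_0V)+W/t+C\mm(1+\av{\hat y}).
\end{equation}

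(i) Take $k\equiv1$. Then $\mm\le\E Z^3$, $S\asymp P$, and $\av{\hat y}\le\sqrt P$ is absorbed by the negative term. Also $W(X_0)\le C\Lambda M(1+M)$. Apply Dynkin's formula to $e^{-s/t}W(X_s)$.

(ii) Since $k(r)\le4(1\vee r)^2$, Assumption 3 gives $W(X_0)\le C\Lambda\le Ct$. By (i), $\Eb\av{\hat y}\le C$. So \eqref{eq:LW} and optional stopping yield
\[
\Eb[S(1+V)]\le C\mm,\qquad \p\Bigl(\sup_{s\le t}U(X_s)\ge\lambda\Bigr)\le Ct\,\mm/\lambda.
\]
The particles with $\hat y\le\zeta$ contribute at most $P/2$ to $P$. Hence $S\ge\kappa Pk(\zeta)$ and $U\ge\kappa P\zeta k(\zeta)\ge\kappa\zeta^2k(\zeta)$. By \eqref{eq:elem}, $P(1+V)\ge q^2/(6\zeta)$. Both claims follow.

(iii) By (i), $\Eb P$ is bounded. If $t\ge n$, then $\av{y^2\one[|y|>\Lambda]}\le n(P/\Lambda)^2$, so $\av{y^2}\le P+P^2$. If $t<n$, let $\Omega_j=\sup_{r\ge0}(N_j^a(0,r]-2ar)$, which is square integrable, and let $\Xi_i=|y_i(0)|+\Omega_i+\frac1n\sum_j\Omega_j$. For $s\le t$ we have $|y_i(s)|\le\Xi_i+4at$. So either $|y_i|\le8at\le C\Lambda$ or $|y_i|\le2\Xi_i$. Thus $y_i^2\le C|y_i|\hat y_i+4\Xi_i^2$, and $\Eb\av{y^2}$ is bounded.
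\end{proof}

\subsection{Coupling two particles}

A particle $\xi$ is \emph{driven by} a path $\gamma$ if it jumps at rate $w(\xi_{s-}-\gamma_{s-})$, by copies of $Z$. We couple two particles $\xi,\xi'$ driven by the same path. The construction is the refined basic coupling of Luo and Wang \cite{LW}, a variant of Mineka's coupling, and we measure it by a concave distance in the manner of Eberle \cite{Eb}.

Write $\delta=\xi'-\xi$. The two particles jump together at the smaller of their rates, $\omega_0$. The rear one also jumps alone at the difference of the rates, $\omega_1$. Choose $\eps_0>0$ such that $\int\varphi(z)\wedge\varphi(z+e)\,dz\ge1/2$ for $0\le e\le\eps_0$, and let $e=|\delta|\wedge\eps_0$. In a joint jump, the two lengths are $(z,z+e)$ with density $\frac12(\varphi(z)\wedge\varphi(z+e))$, and $(z+e,z)$ with the same density. The remaining mass, which is the same for both particles, is used for equal lengths. Thus $|\delta|$ changes by $e$ and by $-e$ with equal probabilities, each at least $1/4$. Once the particles meet, they stay together. We call them a \emph{coupled pair}.

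Since $\omega_1\le C|\delta|$, Gr\"onwall's lemma gives
\begin{equation}\label{eq:smallgap}
\E|\delta_s|\le e^{Cs}|\delta_0|.
\end{equation}

\begin{lemma}\label{lem:ell}
There are a positive decreasing function $\beta$, and a function $\ell$ with $\ell(0)=0$ and $1+r\le\ell(r)\le C+r$ for $r>0$, such that the following holds. For any rates $\omega_0\in[b,a]$ and $\omega_1\in[0,a]$, the drift of $\ell(|\delta|)$ at $\delta\ne0$ is at most $-\omega_1/2-a\beta(|\delta|)$.
\end{lemma}

\begin{proof}
Choose $r_0$ such that $\E|r-Z|-r\le-3/4$ for $r\ge r_0$. Let $\beta(r)=\frac14e^{\lambda(r_0-r)}$ and $\ell(r)=r+\beta(0)-\beta(r)+\lambda'\one[r>0]$. The mean change of $\ell$ in a joint jump is at most $-\frac12(\cosh\lambda\eps_0-1)\beta(r)$ if $r>\eps_0$, and at most $-\lambda'/4$ if $0<r\le\eps_0$. Choose $\lambda$, and then $\lambda'\ge1$, so that it is always at most $-8a\beta(r)/b$. The mean change in a lone jump is at most $\E|r-Z|-r+\beta(r)$. This is at most $-1/2$ for $r\ge r_0$, and at most $7\beta(r)-1/2$ for $r<r_0$.
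\end{proof}

In particular $\ell(|\delta_s|)$ is a supermartingale. The gap ever exceeds $R$ with probability at most $\ell(|\delta_0|)/R$, and its expected time in $(0,R]$ is at most $\ell(|\delta_0|)/(a\beta(R))$. So, for any driving path and any $R>0$,
\begin{equation}\label{eq:meet}
\p(\delta_s\ne0)\le\ell(|\delta_0|)\Bigl(\frac1R+\frac1{a\beta(R)s}\Bigr).
\end{equation}

\subsection{A bound in every configuration}

Run the flock $X$ from $x$, and let $\xi$ be its $i$th particle. Add a \emph{ghost} $\xi'$, started from $x_i+z$, so that $(\xi,\xi')$ is a coupled pair driven by $m(X)$. The ghost has no effect on the flock. The process $X'=X+\delta e_i$ is a flock with offset $-\delta/n$. Hence \eqref{eq:response} with $T=\tau$ gives
\begin{equation}\label{eq:ghost}
I_\tau(x,i,z)=\E\delta_\tau+\E\int_0^\tau\delta_s\,A_{\tau-s}(X_s',-\delta_s/n)\,ds.
\end{equation}

\begin{proposition}\label{prop:bound}
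Let $x\in\R^n$, $z\in\R$ and $0<T\le\tau\le t$, and put $\mathcal G=1+|z|+|y_i|+P(x)$. Then
\begin{gather}
\E\int_0^\tau|\delta_s|\,ds\le C(1+|z|)\,\mathcal G,\qquad \E|\delta_\tau|+\E\int_T^\tau|\delta_s|\,ds\le C(1+|z|)\,\mathcal G^2/T,\label{eq:life}\\
|I_\tau(x,i,z)|\le C(1+|z|)(1+\hat z+\hat y_i+q).\label{eq:bound}
\end{gather}
\end{proposition}

\begin{proof}
We multiply the distance by a Lyapunov function, as in \cite{HMS}. Here $L$ denotes the generator of $(X,\xi')$. Let $y=\xi-m(X)$, $y'=\xi'-m(X)$ and $\Upsilon=\sqrt{1+y^2+y'^2}$. The first order part of $L\Upsilon$ is
\[
\bigl[y(w(y)-\bar w)+y'(w(y')-\bar w)\bigr]/\Upsilon.
\]
By \eqref{eq:gap}, this is at most $-\Delta/2+o(1)$ as $\Upsilon\to\infty$, uniformly in all other variables. A displacement $v$ of $(y,y')$ produces a remainder of at most $4|v|^2/\Upsilon$, so the remainders contribute at most $C/\Upsilon$.

Let $G=K_1+\Upsilon+\theta Q(X)$. By Lemma \ref{lem:Q}, and since $|\delta|\le2\Upsilon$,
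\[
LG\le-2\theta+C\one[|\delta|\le R]+G/t,\qquad\Gamma(G,G)\le C\sqrt G,
\]
with $C$ and $R$ independent of $K_1$. Write $\ell=\ell(|\delta|)$, and let $j\in\{1,2\}$. A jump of the pair of length $Z$ changes both $\ell$ and $G$ by at most $C(1+Z)$. So $|\Gamma(\ell,G^j)|\le CG^{j-1}$. For $K_1$ large and $\delta\ne0$, Lemma \ref{lem:ell} now gives
\[
L(\ell G^j)\le G^{j-1}\bigl(-\theta\ell+C-K_1a\beta(|\delta|)\bigr)+\tfrac2t\ell G^j\le-\tfrac\theta2\,\ell G^{j-1}+\tfrac2t\ell G^j.
\]
The final bound also holds at $\delta=0$. Consequently, for $r\le t$,
\begin{equation}\label{eq:pairlyap}
\E\int_r^t\ell_sG_s^{j-1}ds\le C\,\E[\ell_rG_r^j].
\end{equation}
Taking $j=1$ and $r=0$ proves the first bound in \eqref{eq:life}. It also gives $\E\ell_\tau\le C\ell_0G_0/\tau$, because $\E\ell_s$ is non-increasing. Taking $j=2$ and $r=0$ shows that $\E[\ell_rG_r]\le C\ell_0G_0^2/T$ for some $r\le T$. Using \eqref{eq:pairlyap} with $j=1$ at this $r$ completes the proof of \eqref{eq:life}.

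From \eqref{eq:ghost}, \eqref{eq:life} and $\E\ell_s\le\ell_0$ we get $|I_\tau|\le C(1+|z|)\min(t,\mathcal G)$. To obtain \eqref{eq:bound}, it remains to show that $|\nabla_i^zu_\tau|\le C(1+|z|)$.

Let $\phi$ be $u_\tau$ as a function of the $i$th coordinate alone. By Lemma \ref{lem:sum}, $0\le\E\phi(\cdot+Z)-\phi\le a/b$. Run a pair from $(x_i,x_i+z)$ with the constant rates $\omega_0=\omega_1=a$. By Lemma \ref{lem:ell}, its meeting time has mean at most $2\ell(|z|)/a$. The drift of $\phi(\xi')-\phi(\xi)$ is bounded by $2a^2/b$, so optional stopping gives the claim. Optional stopping is justified because $|\phi(\xi')-\phi(\xi)|\le a\tau+|\delta|$, and the total length of the jumps before meeting is integrable by Wald's identity.
\end{proof}

\begin{corollary}\label{cor:speed}
There are $c_n\in[b+\kappa,a-\kappa]$ such that $|u_\tau(x)-m(x)-c_n\tau|\le C(1+\av{y^2})^2$ for all $n$, $x$ and $\tau$.
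\end{corollary}

\begin{proof}
We use horizons $t\ge n$, so that $\Lambda=K_*n$ does not depend on $t$. Move the particles of $x$ to $m(x)$ one at a time. In each intermediate configuration, particle $j$ is within $|y_j|+\av{|y|}$ of the center of mass. By Jensen's inequality for $\psi$, the value of $P$ there is at most $CP(x)$. So \eqref{eq:bound}, \eqref{eq:elem} and $\av{|y|}\le1+P$ give
\[
|u_\tau(x)-m(x)-u_\tau(0)|\le C\av{(1+|y|)(1+\hat y+q)}\le C\,\Pi(x),\qquad\Pi:=1+P(1+V)\le C(1+\av{y^2})^2.
\]
Let $\phi(\tau)=u_\tau(0)$. By the Markov property, $|\phi(\tau+r)-\phi(\tau)-\phi(r)|\le C\,\E_0\Pi(X_r)$. Given $s$, Lemma \ref{lem:mom}(i) with $M=0$ provides $r\in[0,s]$ with $\E_0\Pi(X_r)+\E_0\Pi(X_{s-r})\le C$. Then both $\phi(\tau+s)-\phi(\tau)$ and $\phi(s)$ are within $C$ of $\phi(r)+\phi(s-r)$. So $\phi$ is additive up to a bounded error, and Fekete's lemma gives $c_n$ with $|\phi(\tau)-c_n\tau|\le C$.

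Finally, $LQ\le-K+C_K\Delta$ and $Q\ge0$ imply $\liminf_{T\to\infty}\frac1T\int_0^T\E\Delta(X_s)\,ds\ge K/C_K$. Now use \eqref{eq:gap} and \eqref{eq:sum}.
\end{proof}

\section{Mean field}\label{sec:mf}

\subsection{The fluid limit}

Let two particles use the same clock and be driven by adapted paths $\gamma$ and $\gamma'$. One jumps without the other at rate at most $C(|\xi-\xi'|+|\gamma-\gamma'|)$. Hence
\begin{equation}\label{eq:gronwall}
\E|\xi_s-\xi_s'|\le e^{Cs}\Bigl(\E|\xi_0-\xi_0'|+C\int_0^s\E|\gamma_r-\gamma_r'|\,dr\Bigr).
\end{equation}
Let $\nu$ be a law with finite variance. By \eqref{eq:gronwall} and Picard iteration, there is a unique path $\gamma$ such that a particle with initial law $\nu$, driven by $\gamma$, has mean $\gamma_s$ at all times. Its laws $\mu_s$ solve the mean field equation of \cite{BRT}, and they depend continuously on $\nu$ in $d_1$. We call $(\mu_s)$ the \emph{mean field solution}. We need the following variant of the fluid limit of \cite{BRT}.

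\begin{lemma}\label{lem:fluid}
Let $X$ be a flock with offset $|\eta|\le\eps$, started from $x$ with $m(x)=0$ and $\av{y^2}\le M$. Let $(\mu_s)$ be the mean field solution started from $\nu(x)$. For $s\le T$, the expected $d_1$-distance between $\mu_s$ and the empirical measure of $X_s$ is at most $C_{M,T}(\eps+n^{-1/4})$.
\end{lemma}

\begin{proof}
Compare each particle with one that has the same clock and starting point but is driven by $\gamma$. The comparison particles are independent, and their average law is $\mu_s$. At a point $r$, the mean absolute difference between their empirical distribution function and that of $\mu_s$ is at most $\min(n^{-1/2},C_{M,T}r^{-2})$. So the expected $d_1$-distance is at most $C_{M,T}n^{-1/4}$. Now average \eqref{eq:gronwall} over the particles, with $\gamma'=m(X)+\eta$, and apply Gr\"onwall's lemma.
\end{proof}

Let $\nu$ be centered with variance at most $M$, and approximate it by configurations with bounded $\av{y^2}$. Lemma \ref{lem:fluid} and Corollary \ref{cor:speed} show that, for every limit point $c$ of $(c_n)$,
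\begin{equation}\label{eq:tube}
|\gamma_s-cs|\le H\quad\text{for all }s\ge0,\qquad H=H(M).
\end{equation}
There can be only one such $c$. Thus $c_n\to c\in(b,a)$.

\subsection{The traveling wave}

\begin{lemma}\label{lem:confine}
There are variables $\Omega_s$, depending only on the clock of a particle, stationary in $s$ and square integrable, with the following property. If the particle is driven by a path that stays within $H$ of the line $r'\mapsto cr'$ during $[r,s]$, then $|\xi_s-cs|\le|\xi_r-cr|+H+\Omega_s$.
\end{lemma}

\begin{proof}
Choose $R,\eps>0$ with $w(R)\le c-2\eps$ and $w(-R)\ge c+2\eps$. While the particle is more than $H+R$ ahead of the line, it makes only jumps of $N^{c-2\eps}$. While it is more than $H+R$ behind, it makes all jumps of $N^{c+2\eps}$. Looking back to the start of the current excursion, we see that we may take
\[
\Omega_s=R+\sup_{r\le s}\bigl(N^a\{r\}-\eps(s-r)\bigr)+\sup_{r\le s}\bigl(N^{c-2\eps}(r,s]-(c-\eps)(s-r)\bigr)+\sup_{r\le s}\bigl(c(s-r)-N^{c+2\eps}(r,s]\bigr).
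\]
The first supremum exceeds $z$ with probability at most $(a/\eps)\E(Z-z)^+$, so it is square integrable. The other two are square integrable by \cite{KW}.
\end{proof}

Let $\mathcal C_H$ be the set of $a$-Lipschitz paths $\gamma:\R\to\R$ with $|\gamma_s-cs|\le H$. It is compact under locally uniform convergence. Start a particle driven by $\gamma\in\mathcal C_H$ at time $r$, with $\E|\xi_r-cr|^2\le M$. By \eqref{eq:meet}, Lemma \ref{lem:confine} and the Cauchy--Schwarz inequality, its law at time $s$ converges in $d_1$ as $r\to-\infty$. The limit $\mu_s^\gamma$ does not depend on the starting law, and the convergence is uniform in that law and in $\gamma$. By \eqref{eq:gronwall}, $\mu_s^\gamma$ is continuous in $\gamma\in\mathcal C_H$. The construction commutes with shifts of space and time.

Each $\mu_s^\gamma$ has finite variance. It has no atoms, because a particle that has jumped has an atomless law, and the probability of no jump in $(r,s]$ is at most $e^{-b(s-r)}$. It also has full support. Indeed, $\mu_s^\gamma$ dominates a positive multiple of $\mu_r^\gamma*\varphi^{*j}$ for all $r<s$ and $j$. The supports of the $\varphi^{*j}$ cover a half-line, since $\varphi*\varphi$ is positive on an interval, and the mean of $\mu_r^\gamma$ tends to $-\infty$ as $r\to-\infty$.

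Let $\rho=\mu_0^\gamma$ for the line $\gamma_s=cs$. It is stationary for the process $Y$ of Proposition \ref{prop:const}, and by \eqref{eq:meet} it is the only stationary law. Stationarity of the mean gives $\av{w,\rho}=c$.

\begin{lemma}\label{lem:wave}
The law $\rho$ is centered. Mean field solutions, recentered at their mean, converge to $\rho$ in $d_1$ as $s\to\infty$, uniformly over initial laws with variance at most $M$.
\end{lemma}

\begin{proof}
We first prove a strong comparison principle: if $\tilde\gamma\le\gamma$ belong to some $\mathcal C_H$, and $\tilde\gamma_{s_0}<\gamma_{s_0}$ for some $s_0<0$, then the mean of $\mu_0^{\tilde\gamma}$ is strictly smaller than that of $\mu_0^\gamma$.

Start particles $\tilde\xi$ and $\xi$, driven by $\tilde\gamma$ and $\gamma$, from $cr$ at time $r$. Use the site construction with common sites, clock and marks. Then $\tilde\xi\le\xi$ at all times. Since $w$ is continuous and not constant, there are an open interval $\mathcal I$ and $\eps\in(0,-s_0)$ with $w(y-\gamma_s)\ge w(y-\tilde\gamma_s)+\eps$ on $\mathcal I\times[s_0,s_0+\eps]$. Suppose that $\tilde\xi_{s_0}\in\mathcal I$, and that the only ring in $(s_0,0]$ occurs before $s_0+\eps$ with a mark between these two rates. Then $\tilde\xi_0<\xi_0$. By full support, this has probability at least some $\eps'>0$ for all sufficiently negative $r$. When $\tilde\xi_0<\xi_0$, the gap is at least the next jump length of $\tilde\xi$, which has the law of $Z$. Hence $\E(\xi_0-\tilde\xi_0)\ge z(\eps'-\p(Z\le z))$ for every $z>0$. Taking $z$ small and letting $r\to-\infty$ proves the principle.

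Next we use the sliding method \cite{BeNi}. Call $\gamma\in\mathcal C_H$ \emph{consistent} if $\mu_s^\gamma$ has mean $\gamma_s$ for all $s\in\R$. The consistent paths form a compact set, invariant under the shifts $\gamma\mapsto\gamma_{\cdot+r}-cr$. Fix $\tau\in\R$, and let $\gamma$ attain the maximum $D$ of $\gamma_\tau-\gamma_0$ over this set. Then $\tilde\gamma=\gamma_{\cdot+\tau}-D$ satisfies $\tilde\gamma\le\gamma$, and the mean of $\mu_0^{\tilde\gamma}$ is $\tilde\gamma_0=\gamma_0$. By the comparison principle, $\tilde\gamma=\gamma$ on $(-\infty,0]$. Since $\gamma_s-cs$ is bounded, this forces $D=c\tau$. So every consistent path satisfies $\gamma_{s+\tau}-\gamma_s\le c\tau$ for all real $s$ and $\tau$. It is therefore a line of slope $c$.

Now take mean field solutions with centered initial laws of variance at most $M$, mean paths $\gamma^j$, and times $s_j\to\infty$. Extend $\gamma^j$ by $cs$ for $s<0$. By \eqref{eq:tube}, the paths $\gamma^j_{s_j+\cdot}-cs_j$ converge along a subsequence to some $\gamma\in\mathcal C_H$. The solutions at time $s_j+s$, shifted by $-cs_j$, then converge to $\mu_s^\gamma$. So $\gamma$ is consistent, hence a line of slope $c$, and $\mu_0^\gamma$ is $\rho$ shifted by $\gamma_0$. Both claims follow.
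\end{proof}

\subsection{Typical configurations}

A sequence of configurations with $n\to\infty$ is \emph{regular} if $\av{y^2}$ is bounded and $d_1(\nu(x),\rho)\to0$. A random sequence is \emph{regular in probability} if $\av{y^2}$ is tight and $d_1(\nu(x),\rho)\to0$ in probability. A quantity that tends to zero along every regular sequence tends to zero in probability along such random sequences.

\begin{lemma}\label{lem:typical}
Let $n\to\infty$, and consider flocks whose offsets are bounded by constants tending to zero.
\begin{enumerate}
\item[(i)] If $X_0$ is regular and $s$ is fixed, then $X_s$ is regular in probability, and $\E|m(X_s)-m(X_0)-cs|\to0$.
\item[(ii)] If $\av{y^2}(X_0)$ is bounded, $t\to\infty$, and $s$ is uniform on $[0,t]$, then $X_s$ is regular in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:fluid}, since the mean field solution started from $\rho$ is $\rho$ shifted by $cs$. For (ii), fix $T$. By Lemma \ref{lem:mom}(iii), $\av{y^2}$ is tight at the times $s$ and $(s-T)^+$. Apply Lemma \ref{lem:fluid} on $[s-T,s]$, conditionally on the past. Then let $T\to\infty$ and use Lemma \ref{lem:wave}.
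\end{proof}

\section{Fluctuations}\label{sec:fluct}

\subsection{Main steps}

We first state the two asymptotic formulas for the influence and deduce the theorems from them. They are proved in Sections \ref{sec:short} and \ref{sec:long}. Section \ref{sec:short} also proves the assertions about $h$ in Proposition \ref{prop:const}; the others were shown in Section \ref{sec:mf}.

\begin{proposition}\label{prop:short}
Let $x$ be a regular sequence, and let $\tau\to\infty$ and $\eta\to0$. Then $A_\tau(x,\eta)\to A_*$. If also $y_i\to y$, then $I_\tau(x,i,z)\to A_*h(y,z)$ for every $z>0$.
\end{proposition}

\begin{proposition}\label{prop:long}
Let $z\to\infty$ and $z/n\to0$, and let $\av{y^2}(x)$ and $y_i$ be bounded. Then, uniformly in $\tau\ge0$,
\[
I_\tau(x,i,z)=A_*J(z,\tau)+o(z^2),\qquad J(z,\tau):=\int_0^\tau\bigl(z-(c-b)s\bigr)^+ds.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:var}]
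The statement on the mean is Corollary \ref{cor:speed}. Lemma \ref{lem:mom}(ii) with $k(r)=1\vee r$ gives $\Eb[\hat y_i^2+q^2]\le C\,\E[Z^2\hat Z^2]$. Inserting \eqref{eq:bound} into \eqref{eq:doob} proves the upper bound.

By \eqref{eq:sum}, $\Eb[w(y_i)I_{t-s}(X_s,i,Z)]\ge b$. So the Cauchy--Schwarz inequality gives $\Var m_n(t)\ge b^2t/(an)$.

By Lemma \ref{lem:mom}(iii), there is $M$ such that the event $\{s\le t/2,\ \av{y^2}\le M,\ y_i^2\le2M\}$ has probability at least $1/8$ under $\Eb$, for all $n$ and $t$. There is $\eps>0$ such that, on this event,
\[
I_{t-s}(X_s,i,z)\ge\frac{A_*z^2}{4(c-b)}\qquad\text{whenever }1/\eps\le z\le\eps(n\wedge t).
\]
Otherwise, a sequence of counterexamples would contradict Proposition \ref{prop:long}. Hence $\Var m_n(t)\ge\kappa\frac tn\E[Z^4;\,1/\eps\le Z\le\eps(n\wedge t)]$. The two lower bounds together prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
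The case $\E Z^4=\infty$ follows from Theorem \ref{thm:var}. Suppose $\E Z^4<\infty$. Then $0<\sigma^2<\infty$ by Proposition \ref{prop:const}. Choose an admissible $k$ with $k(r)/r\to\infty$ so slowly that $\E[Z^3k(Z)]<\infty$. By Lemma \ref{lem:mom}(ii) and \eqref{eq:elem}, the variables $\hat y_i^2$ and $q^2$ are uniformly integrable under $\Eb$. By \eqref{eq:bound}, so are the squares of
\[
\Xi_r:=I_{rt-s}(X_s,i,Z)\,\one[s<rt],\qquad0\le r\le1.
\]
By Lemma \ref{lem:typical}(ii) and Proposition \ref{prop:short}, $\Xi_r-A_*h(y_i,Z)\one[s<rt]\to0$ in probability, and $\nu(X_s)\to\rho$ in probability. Truncate both $\Xi_r$ and $A_*h$ at a large level, pass to the limit, and remove the truncation by uniform integrability. This shows that the average of $w(y_i)\Xi_r\Xi_{r'}$ over $(s,i,Z)$ converges in $L^1$ to $\sigma^2(r\wedge r')$. The same argument applies with $s$ restricted to $[0,r''t]$.

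By \eqref{eq:doob}, these averages are the predictable covariations of the martingales with terminal values $\sqrt{n/t}\,(m_n(rt)-\E m_n(rt))$. In particular $\frac nt\Var m_n(t)\to\sigma^2$. The jumps of these martingales have the form $\Xi_r/\sqrt{nt}$, so uniform integrability also gives the Lindeberg condition. The martingale central limit theorem \cite[Theorem VIII.3.22]{JS}, whose hypotheses are the Lindeberg condition and convergence of the predictable covariations, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Let $B=(c\vartheta nt)^{1/p}$. Define the relevant jump length $R$ and the scale $\varsigma$ by
\[
R=t,\quad\varsigma=\sqrt{t^{5-p}/n}\quad\text{in case (i)},\qquad R=B,\quad\varsigma=B^2/n\quad\text{in case (ii)}.
\]
In both cases $t^{1/(p-1)}\ll R\ll n$ and $\varsigma^2\asymp tR^{4-p}/n$. In case (ii), also $R\ll t$. Fix $\eps>0$, and split the integral in \eqref{eq:doob} at $z=\eps R$.

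\emph{Short jumps.} Choose $R'$ with $t^{1/(p-1)}\ll R'\ll R$, and apply Lemma \ref{lem:mom}(ii) with $k(r)=1\vee(r\wedge R')$. Here $\mm\le CR'^{4-p}$. With probability at least $1-CtR'^{1-p}\to1$, we have $\zeta\le R'$ throughout $[0,t]$, and then $k(\zeta)\ge\zeta$. Hence $\frac1t\int_0^t(\av{\hat y^2}+q^2)\,ds=o(R^{4-p})$ in probability. By \eqref{eq:bound}, the part of \eqref{eq:doob} with $z\le\eps R$ has predictable variation at most $\varsigma^2(C\eps^{4-p}+o(1))$ in probability. Stop this martingale when its predictable variation reaches $2C\eps^{4-p}\varsigma^2$. Chebyshev's inequality then shows that it is negligible on the scale $\varsigma$, as $n,t\to\infty$ and then $\eps\to0$.

\emph{Long jumps.} The measures $R^{p-2}z^2\varphi(z)\one[z>\eps R]\,dz$ have bounded mass, and under them $z/R$ is tight. Consider their products with the law of $(s,X_s,i)$. By Lemma \ref{lem:mom}(iii) and Proposition \ref{prop:long}, the error $\mathcal E=I_{t-s}(X_s,i,z)-A_*J(z,t-s)$ satisfies $\mathcal E/z^2\to0$ in measure.

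In case (i), $|\mathcal E|\le Czt$ by \eqref{eq:bound}. So $t^{p-4}\,\Eb[\mathcal E^2;Z>\eps R]\to0$, and the error contributes $o(\varsigma)$ in $L^2$. In case (ii), $|\mathcal E|/z^2\le C+C(\hat y_i+q)/(\eps R)$, and $\Eb[\hat y_i+q]\le C$ by Lemma \ref{lem:mom}(i). So $B^{p-2}\,\Eb[|\mathcal E|;Z>\eps R]\to0$, and the error contributes $o(\varsigma)$ in $L^1$.

\emph{The limit.} It remains to treat
\[
\mathcal M=\sum_i\int_0^t\!\!\int_{z>\eps R}\mathcal J(z,s)\,\tilde N_i(ds,dz),\qquad\mathcal J(z,s)=\frac{A_*J(z,t-s)}{n\varsigma}.
\]
Fix $\omega\in\R$, and let $\Phi(s)=nt\,\E[e^{\mathrm i\omega\mathcal J(Z,s)}-1-\mathrm i\omega\mathcal J(Z,s);\,Z>\eps R]$. This is bounded, by the second moment of $\mathcal J$ in case (i) and by its first moment in case (ii). The exponential martingale gives
\[
\E\exp\Bigl(\mathrm i\omega\mathcal M-\frac1t\int_0^t\av w(X_s)\Phi(s)\,ds\Bigr)=1.
\]
Since $\Eb|\av w-c|\to0$ by Lemma \ref{lem:typical}(ii), we get $\E e^{\mathrm i\omega\mathcal M}=\exp(\frac ct\int_0^t\Phi)+o(1)$.

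In case (ii), $J(z,t-s)=z^2/(2(c-b))$ when $z=O(B)$ and $t-s\gg B$. Also $cnt\,\p(Z>Bz)\to z^{-p}$. So $\frac ct\int_0^t\Phi$ converges to the characteristic exponent of $A_*\mathcal S/(2(c-b))$, with the integral restricted to $z>\eps$.

In case (i), $\mathcal J=O(\sqrt{t^{p-1}/n})\to0$ when $z=O(t)$, and $J(tz,t\tau)=t^2J(z,\tau)$. Hence
\[
\frac ct\int_0^t\Phi\ \to\ -\frac{\omega^2}2\,c\,\vartheta A_*^2\int_0^1\!\!\int_\eps^\infty J(z,\tau)^2\,pz^{-p-1}dz\,d\tau.
\]
Splitting at $z=(c-b)\tau$ and integrating by parts gives
\[
\int_0^\infty J(z,\tau)^2pz^{-p-1}dz=(c-b)^{2-p}\tau^{4-p}\Bigl(\frac1{4-p}+\frac2{p-2}-\frac1{p-1}\Bigr).
\]
Letting $\eps\to0$ proves both statements.
\end{proof}

\subsection{Jumps of bounded length}\label{sec:short}

\begin{proof}[Proof of Proposition \ref{prop:short}]
We may assume $m(x)=0$. We use Proposition \ref{prop:bound} with $t=\tau$, and note that $P\le\av{y^2}$ is bounded along the sequence. Constants in this proof may depend on that bound.

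\emph{Step 1: the function $h$.} Construct the coupled pair in \eqref{eq:ghost} from its own marked Poisson clock. Compare it with the pair that uses the same clock and is driven by the line $cs$. The two pairs differ before time $T$ with probability at most $C\int_0^T\E|m(X_s)-cs|\,ds$, which tends to zero by Lemma \ref{lem:typical}(i). For both pairs, $\sup_{s\le T}|\delta_s|$ has $L^2$ norm at most $C_T(1+z)$. The mean gap of the second pair is $h_s(y_i,z)$, which is continuous in $y_i$ by \eqref{eq:gronwall}. So
\begin{equation}\label{eq:meangap}
\E\delta_s\to h_s(y,z)\qquad\text{if }y_i\to y.
\end{equation}
Every $y$ arises in this way from a regular sequence with $\av{y^2}\to\av{y^2,\rho}$. Thus \eqref{eq:life} and Fatou's lemma give
\[
\int_0^\infty|h_s(y,z)|\,ds\le C(1+z)(1+z+|y|),\qquad\int_T^\infty|h_s(y,z)|\,ds\le C(1+z)(1+z+|y|)^2/T.
\]
This proves the convergence, continuity and bound claimed for $h$. For $\phi\in\{w,-w'\}$, the kernel
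\[
\Kc_\phi(s):=\E[\phi(Y)h_s(Y,Z)]
\]
is therefore integrable. It is non-negative, because the site construction gives $\E h_s(y,Z)\ge0$.

\emph{Step 2: $v_\tau(x)\to c$.} Let $(z_j)\in\R^n$ be such that $\frac1n\sum|z_j|^3$ is bounded and $\frac1n\sum|z_j|\to0$. We claim that $u_\tau(x+(z_j))-u_\tau(x)\to0$. Change the coordinates one at a time. The difference is then the average of $n$ influences, taken in configurations with bounded $\av{y^2}$ and bounded center of mass. By \eqref{eq:ghost}, \eqref{eq:smallgap} and \eqref{eq:life}, the absolute value of the $j$th influence is at most
\[
C|z_j|e^{CT}+C(1+|z_j|)(1+|z_j|+|y_j|)^2/T\qquad\text{for every }T\in[1,\tau].
\]
For a uniformly chosen $j$, it therefore tends to zero in probability. It is bounded in $L^{6/5}$ by \eqref{eq:bound}, and the claim follows.

Fix $r>0$. The function $u_\tau$ is symmetric, so we may match the particles of $X_r$, shifted by $-cr$, with those of $x$ in increasing order. This matching minimizes both $\sum|z_j|$ and $\sum|z_j|^3$. By Lemma \ref{lem:typical}(i) and the claim, $u_\tau(X_r)-u_\tau(x)\to cr$ in probability. Matching each particle with itself instead, \eqref{eq:bound} gives
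\[
|u_\tau(X_r)-u_\tau(x)|\le C\Bigl(1+\frac1n\sum_jN_j^a(0,r]^3\Bigr),
\]
which is uniformly integrable. Hence $\int_\tau^{\tau+r}v_s(x)\,ds=\E u_\tau(X_r)-u_\tau(x)\to cr$. Since $v_s$ is uniformly Lipschitz in $s$ and $r$ is arbitrary, $v_\tau(x)\to c$.

\emph{Step 3: the offset is immaterial.} By \eqref{eq:bound}, $0\le D_ju_\tau(x)\le C(1+|y_j|)/n$. The function $w'$ is bounded and continuous outside a finite set, and $\rho$ has no atoms. Therefore
\begin{equation}\label{eq:offset}
A_\tau(x,\eta)-A_\tau(x,0)\to0\qquad\text{whenever }\eta\to0.
\end{equation}

\emph{Step 4: an approximate renewal equation.} Let $\alpha_n(s)=\E_xA_{\tau-s}(X_s,0)$ for $s\le\tau$, and $\alpha_n(s)=0$ for $s>\tau$. We show that, for $\phi\in\{w,-w'\}$,
\begin{equation}\label{eq:renewal}
\sum_j\phi(y_j)D_ju_\tau(x)-\int_0^\infty\Kc_\phi(s)\alpha_n(s)\,ds\to0.
\end{equation}
Fix $j$ and $z$. As before, $X$ starts from $x$, and $X'=X+\delta e_j$ from $x+ze_j$. Under $\p$, all $n+1$ particles are driven by $m(X)$. Let $\p'$ be the law under which they are all driven by $m(X')$. Exchanging the roles of particle and ghost in \eqref{eq:ghost} and \eqref{eq:life}, we get, for fixed $T$,
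\begin{equation}\label{eq:swap}
I_\tau(x,j,z)=\E'\int_0^T\delta_sA_{\tau-s}(X_s,\delta_s/n)\,ds+O\bigl((1+z)^3(1+|y_j|)^2/T\bigr).
\end{equation}
Averaged over $j$ and $z\sim\varphi$, the error is $O(1/T)$.

We compare $\p$ and $\p'$ on $[0,T]$ through a third law, under which the pair is driven by $m(X)$ and the other particles by $m(X')$. Its jump kernel differs from that of $\p'$ by at most $C|\delta|/n$ in total mass. So these two laws are within $C_T(1+z)/n$ in total variation. It differs from $\p$ in $n-1$ rates, each at least $b$ and each changed by at most $C|\delta|/n$. So its relative entropy with respect to $\p$ is at most $C_T(1+z)^2/n$. By Pinsker's inequality, $\p$ and $\p'$ are within $C_T(1+z)/\sqrt n$ in total variation. By the Cauchy--Schwarz inequality, replacing $\E'$ with $\E$ in \eqref{eq:swap} costs at most $C_T(1+z)^{3/2}n^{-1/4}$.

Under $\p$ the ghost does not affect $X$. We may therefore give every particle $j$ of one flock its own ghost, started at $x_j+Z_j$, with independent $Z_j$ and independent clocks for the $n$ pairs. Let $\delta^j$ be the gaps. Using \eqref{eq:offset} at $X_s$, we obtain
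\[
\sum_j\phi(y_j)D_ju_\tau(x)=\E\int_0^T\Bigl(\frac1n\sum_j\phi(y_j)\delta_s^j\Bigr)A_{\tau-s}(X_s,0)\,ds+O(1/T)+o(1),
\]
where the $y_j$ are the initial positions. By Step 1, up to an error that vanishes in $L^1$, the gaps may be replaced by those of the pairs driven by the line. These pairs are independent. So the average in parentheses converges in $L^1$ to $\Kc_\phi(s)$. Letting $T\to\infty$ proves \eqref{eq:renewal}.

\emph{Step 5: solving the equation.} Fix $r\ge0$. Apply \eqref{eq:renewal} at $X_r$, with $\tau-r$ in place of $\tau$, and take expectations. All terms are bounded, and $\E v_{\tau-r}(X_r)=v_\tau(x)\to c$. Hence
\[
\alpha_n(r)-\int_0^\infty\Kc_{-w'}(s)\alpha_n(r+s)\,ds\to0,\qquad\int_0^\infty\Kc_w(s)\alpha_n(r+s)\,ds\to c.
\]
Pass to a subsequence along which $\alpha_n$ converges weakly-$*$ in $L^\infty[0,\infty)$. By the first relation, it then converges pointwise to a bounded continuous function $\alpha$, and for all $r\ge0$,
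\[
\alpha(r)=\int_0^\infty\Kc_{-w'}(s)\alpha(r+s)\,ds,\qquad c=\int_0^\infty\Kc_w(s)\alpha(r+s)\,ds.
\]
Average the second equation over $r\in[0,R]$ and let $R\to\infty$. This shows that $\int\Kc_w=\E[w(Y)h(Y,Z)]$ is positive, which completes the proof of Proposition \ref{prop:const}. It also shows that the Ces\`aro mean of $\alpha$ is $A_*>0$. Averaging the first equation now gives $\int\Kc_{-w'}=1$.

We conclude by the classical martingale proof of the Choquet--Deny theorem. Let $(\Sigma_l)$ be a random walk with step density $\Kc_{-w'}$. The bounded martingale $\alpha(r+\Sigma_l)$ has a constant limit by the Hewitt--Savage law. So $\alpha(r+\Sigma_l)=\alpha(r)$ almost surely, for every $l$. The supports of the $\Sigma_l$ cover a half-line, so $\alpha$ is constant and equal to $A_*$. Thus $A_\tau(x,0)=\alpha_n(0)\to A_*$, and \eqref{eq:offset} gives the first assertion.

Finally, in \eqref{eq:ghost} the configuration $X_s'$ is regular in probability for each fixed $s$. So $A_{\tau-s}(X_s',-\delta_s/n)\to A_*$ in probability. Together with \eqref{eq:meangap} and \eqref{eq:life}, this gives $I_\tau(x,i,z)\to A_*h(y,z)$.
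\end{proof}

\subsection{Long jumps}\label{sec:long}

\begin{proof}[Proof of Proposition \ref{prop:long}]
Assume $m(x)=0$. If $\tau=o(z)$, then $J(z,\tau)=o(z^2)$, and $I_\tau=o(z^2)$ by \eqref{eq:bound} with $t=\tau\vee1$. Passing to subsequences, we may therefore assume that $\tau/z$ is bounded below. Then $T:=\min(\tau,z/(c-b))\asymp z$.

Run the flock $X'$ from $x+ze_i$, and let $\xi'$ be its $i$th particle. Add a particle $\xi$ with an independent clock, started from $x_i$ and driven by $m(X')$. Let $\delta=\xi'-\xi$ and $X=X'-\delta e_i$. Then $X$ is a flock with offset $\delta/n$, started from $x$, and it does not contain the outlier $\xi'$. By \eqref{eq:response},
\begin{equation}\label{eq:long}
I_\tau(x,i,z)=\E\int_0^T\delta_sA_{\tau-s}(X_s,\delta_s/n)\,ds+n\,\E\bigl[u_{\tau-T}(X_T')-u_{\tau-T}(X_T)\bigr].
\end{equation}

The variables $\sup_{s\le T}|\delta_s|/z$ are bounded in $L^3$. So, with probability tending to one, $X$ agrees on $[0,T]$ with the flock whose offset is truncated at $\pm\sqrt{z/n}$. Let $s$ be uniform on $[0,T]$. By Lemma \ref{lem:typical}(ii), $X_s$ is regular in probability. By Proposition \ref{prop:short}, $A_{\tau-s}(X_s,\delta_s/n)\to A_*$ in probability. Also $\av w(X_s')\to c$ in probability, and the martingale part of $m(X')$ has variance $O(T/n)$. Hence $\sup_{s\le T}|m(X_s')-cs|=o(z)$ in probability.

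By Lemma \ref{lem:confine}, $\xi_s=cs+o(z)$ in probability, uniformly over deterministic $s\le T$. For the outlier, $\xi_s'\ge x_i+z+N^b(0,s]$. Fix $\eps>0$. With probability tending to one, $\xi'$ stays at least $\eps z/2$ ahead of $m(X')$ up to time $(1-\eps)T$. It then makes only jumps of $N^{b+\eps}$ up to that time, and at most those of $N^a$ afterwards. Since $\eps$ is arbitrary, the law of large numbers gives $\xi_s'=z+bs+o(z)$ in probability. Therefore
\[
\sup_{s\le T}\bigl\|\delta_s-(z-(c-b)s)\bigr\|_{L^2}=o(z),
\]
and the integral in \eqref{eq:long} is $A_*J(z,\tau)+o(z^2)$.

If $T=\tau$, the last term of \eqref{eq:long} equals $\E\delta_T=O(z)$. Otherwise $\|\delta_T\|_{L^2}=o(z)$. By \eqref{eq:bound} at $X_T'$, with $t=\tau$, the last term is then bounded by
\[
C\,\E\bigl[(1+|\delta_T|)\bigl(|\delta_T|+|\xi_T'-m(X_T')|+Q(X_T')\bigr)\bigr].
\]
Clearly $\|\xi_T'-m(X_T')\|_{L^2}=O(z)$. Lemma \ref{lem:Q} gives $Q(X_0')=O(z)$ and $LQ^2\le CQ+2Q^2/\tau$, so $\|Q(X_T')\|_{L^2}=O(z)$ as well. By the Cauchy--Schwarz inequality, the last term is $o(z^2)$.
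\end{proof}

\subsection{Exponential jump lengths}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
The logarithmic derivative $\rho'/\rho=w/c-1$ has non-zero limits at $\pm\infty$, and $\rho$ is centered. So $g$ grows at most linearly. It satisfies $g'=-y-(w/c-1)g$. Let
\[
f(y)=\frac1c\Bigl(\int_0^yg(r)\,dr-g(y)\Bigr).
\]
Integration by parts gives $\E f(y+Z)-f(y)=g(y)/c$. Hence the generator $\mathcal A$ of $Y$ satisfies $\mathcal Af=-cf'+wg/c=-y$. By Dynkin's formula,
\[
f(y+z)-f(y)=\int_0^Th_s(y,z)\,ds+\E_{y+z}f(Y_T)-\E_yf(Y_T).
\]
The last difference tends to zero as $T\to\infty$, by \eqref{eq:meet} and Lemma \ref{lem:confine}, because $\Omega_s$ now has exponential tails. So $h(y,z)=f(y+z)-f(y)$, and $\E[w(Y)h(Y,Z)]=\av{wg,\rho}/c$. By stationarity and integration by parts,
\[
\E[w(Y)h(Y,Z)^2]=\av{\mathcal A(f^2)-2f\mathcal Af,\rho}=2\av{yf,\rho}=2\av{gf',\rho}=\frac{\av{(c+w)g^2,\rho}}{c^2}.
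\]
The last step uses $2\av{gg',\rho}=-\av{(w/c-1)g^2,\rho}$. Substituting into \eqref{eq:sigma} gives the formula.
\end{proof}

\end{document}
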